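# An elementary proof of the Ghosh–Gupta theorem on linear hyperplanes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh and Gupta proved that, over any field, the hypersurface $x_1^{r_1}\cdots x_m^{r_m}y=f(z,t)+x_1\cdots x_m\,g(x,z,t)$, with all $r_i\ge2$, is an affine space if and only if $f$ is a coordinate. These are two of thirteen conditions that they showed to be equivalent. We give a short, self-contained proof of all the equivalences. A congruence on the weights of a homogeneous local slice replaces the induction on $m$ and its three-dimensional base case. A point count replaces algebraic $K$-theory.

## 1. Introduction

Let $k$ be any field, $m\ge1$, and $r=(r_1,\dots,r_m)$ with all $r_i\ge2$. Write $x=(x_1,\dots,x_m)$, $x^r=x_1^{r_1}\cdots x_m^{r_m}$ and $u=x_1\cdots x_m$. Consider the polynomial rings
$$S=k[z,t]\ \subset\ B=S[x]\ \subset\ P=B[Y].$$
Fix $0\ne f\in S$ and $g\in B$, and put
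$$F=f+ug,\qquad G=x^rY-F,\qquad A=P/(G).$$
Let $y$ be the image of $Y$ in $A$. We write $C^{[n]}$ for a polynomial ring in $n$ variables over $C$.

An *exponential map* on a $k$-domain $C$ is a $k$-algebra homomorphism $\phi=\phi_U:C\to C[U]$ such that $\phi_0=\mathrm{id}$ and $\phi_V\phi_U=\phi_{U+V}$. Here $\phi_V$ acts on the coefficients of a polynomial in $U$. Its ring of invariants is $C^\phi=\{h:\phi(h)=h\}$, and $\phi$ is *nontrivial* if $C^\phi\neq C$. The Makar-Limanov invariant $\operatorname{ML}(C)$ is the intersection of all the $C^\phi$. The Derksen invariant $\operatorname{DK}(C)$ is the subalgebra generated by the $C^\phi$ with $\phi$ nontrivial.

**Theorem** (Ghosh–Gupta [GG, Theorems 3.10 and 3.14]). *The following are equivalent:*

1. $P=k[x,G]^{[2]}$;
2. $P=k[G]^{[m+2]}$;
3. $A=k[x]^{[2]}$;
4. $A=k^{[m+2]}$;
5. $S=k[f]^{[1]}$.

*They are also equivalent to each of the eight conditions obtained by combining one of*

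- (a) $A^{[l]}=k^{[l+m+2]}$ *for some* $l\ge0$;
- (b) $A$ *is an* $\mathbb A^2$*-fibration over* $k[x]$*, that is, flat with every fibre an affine plane*;
- (c) $S/(f)=k^{[1]}$;
- (d) $A$ *is a UFD and* $(A/x_iA)^*=k^*$ *for every* $i$;

*with one of*

- (D) $B\subsetneq\operatorname{DK}(A)$;
- (M) $\operatorname{ML}(A)=k$.

As in [GG], condition (d) includes that $A/x_iA\neq0$.

### Previous proofs

The case $m=1$ goes back to Gupta [G2], following her solution of the cancellation problem for $\mathbb A^3$ in positive characteristic [G1]. The proof in [GG] has two main parts.

The first is imported from [G3, Proposition 3.4]. Over an infinite field, (D) forces $f=a(z)t+b(z)$ in suitable coordinates. Its proof is an induction on $m$. Each step uses three successive associated graded rings and a specialization, and the base case is the threefold theorem of [G2].

The second part shows that $a$ is constant when $A$ is stably polynomial. It uses localization sequences and homotopy invariance in $K$-theory. The proof also invokes the Russell–Sathaye criterion and Dutta's theorem on separable forms. Condition (d) requires a further induction.

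Ghosh, Gupta and Pal [GGP] later treated more general coefficients of $Y$, again using exponential maps and $K$-theory. Ghosh [Gh] treats a related family using [GGP], $G$-theory and higher Chow groups. I know of no earlier proof of the theorem that avoids the two parts just described.

### What is new

The contribution is the proof.

- **The first part is proved directly, for all $m$ and all fields at once** (Proposition 4). After one degeneration, a local slice can be chosen in $S$ or among the $x_i$. A congruence modulo $r_i$ then reduces each case to a few lines.
- **The second part becomes a count of points over a finite field** (Step 5 of Section 5).
- **All eight combined conditions are handled together**, without a flatness criterion, a theorem on forms, or a second induction.

The strategy of degenerating an exponential map comes from [ML] and [DHM]. The normal form in Section 3, and the way $y$ is made invariant, follow [G3]. Lemmas 1–3 are known in substance. We prove them anyway, so that the argument relies only on textbook commutative algebra.

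## 2. Two standard lemmas

Let $\phi$ be a nontrivial exponential map on a $k$-domain $C$. Put $N=C^\phi$ and $\delta(h)=\deg_U\phi(h)$. Then $\delta(hh')=\delta(h)+\delta(h')$ and $N=\{h:\delta(h)\le0\}$. Consequently:

- every factor of a nonzero invariant is invariant;
- every element of $C\setminus N$ is transcendental over $N$.

A *local slice* is an element $\sigma$ for which $\delta(\sigma)$ is positive and as small as possible.

**Lemma 1.** *Let $\sigma$ be a local slice. For every $h\in C$ there is $0\ne c\in N$ with $ch\in N[\sigma]$. In particular, $C$ has transcendence degree one over $N$.*

*Proof* (by division with remainder; compare [K]). Consider the two homomorphisms $C[U]\to C[V][U]$ given by applying $\phi_V$ to the coefficients and by substituting $U+V$ for $U$. They preserve degrees in $U$. They agree on $\phi(C)$ by definition. Conversely, if they agree on $H$, then setting $U=0$ gives $H=\phi(H(0))$.

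Comparing leading coefficients in the two images of $\phi(\sigma)$ shows that its leading coefficient $c_0$ is invariant. For $h\notin N$, divide in $C[U]$:
$$\phi(c_0^eh)=c_0^e\phi(h)=Q\,\phi(\sigma)+H,\qquad \deg_UH<\delta(\sigma).$$
Apply both homomorphisms. By uniqueness of quotient and remainder, they agree on $Q$ and on $H$. Thus $Q=\phi(h_1)$ and $H=\phi(h_0)$ for some $h_0,h_1\in C$, and $c_0^eh=h_1\sigma+h_0$. Minimality of $\delta(\sigma)$ gives $h_0\in N$. Since $\delta(h_1)<\delta(h)$, induction finishes the proof. ∎

The next lemma is a form of a result of Russell and Sathaye [RS].

**Lemma 2.** *Let $K$ be the fraction field of a $k$-subalgebra of $S$. Suppose that $\tau\in S$ is transcendental over $K$ and $S\subset K[\tau]$. Then $S=k[p,q]$ for some $p,q$ with $K=k(p)$ and $\deg_\tau q=1$.*

*Proof.* The ring $R=S\cap K$ has fraction field $K$, which has transcendence degree one over $k$. It consists of the elements of $S$ with $\deg_\tau\le0$, so it contains all factors in $S$ of its nonzero elements.

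Choose a nonconstant $p\in R$ of least total degree in $z,t$, with $p(0,0)=0$. Then $p$ is irreducible in $S$, so $pR=pS\cap R$ is a nonzero prime ideal of $R$. The domain $R/pR$ is therefore algebraic over $k$, hence a field. So $pR$ is the kernel of evaluation at the origin, and $R=k+pR$. Induction on total degree gives $R=k[p]$.

Choose $q\in S$ of least total degree subject to $\deg_\tau q=1$. Then $S\subset k(p)[q]$.

To prove $S=k[p,q]$, we may extend scalars to $\bar k$. Indeed, expand an element of $S\otimes\bar k\subset\bar k(p)[\tau]$ in a basis of $\bar k$ over $k$. Its total degree and its $\tau$-degree are the maxima of those of its components. Hence both the equality $R=k[p]$ and the minimality of $q$ persist.

So let $k=\bar k$, and suppose $S\neq k[p,q]$. Clearing denominators one linear factor at a time, we find $h\in S\setminus k[p,q]$, $\lambda\in k$ and a polynomial $H$ with $(p-\lambda)h=H(p,q)$. Then $H(\lambda,q)$ is nonzero and divisible by $p-\lambda$ in $S$. The element $p-\lambda$ is prime in $S$, because its factors lie in $k[p]$. It therefore divides $q-\lambda'$ for some $\lambda'\in k$. But $(q-\lambda')/(p-\lambda)$ has $\tau$-degree one and smaller total degree than $q$, a contradiction. ∎

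## 3. Passing to initial terms

The polynomial $G$ is linear in $Y$ with coprime coefficients. Thus $A$ is a domain, and
$$A=B[F/x^r]\ \subset\ L=S[x_1^{\pm1},\dots,x_m^{\pm1}].$$
Grade $L$ by giving $Sx^\gamma$ the *weight* $\gamma\in\mathbb Z^m$. Order $\mathbb Q^m$ lexicographically, comparing first coordinates first. For $0\ne h\in L$, let $v(h)$ be the least weight occurring in $h$, and let $\operatorname{in}(h)$ be the component of that weight. Then $v$ is a valuation and $\operatorname{in}$ is multiplicative. Put
$$y_0=\operatorname{in}(y)=f/x^r,\qquad A_0=B[y_0].$$

Using $x^ry=F$ to lower powers of $y$, we can write every $h\in A$ as
$$h=\sum s_{\alpha,j}\,x^\alpha y^j,\qquad s_{\alpha,j}\in S,\tag{3.1}$$
where $\alpha\in\mathbb N^m$, $j\ge0$, and $x^r\nmid x^\alpha$ whenever $j>0$.

The nonzero terms of (3.1) have distinct values of $v$. Indeed, the value $\gamma=\alpha-jr$ determines $j$ as the least nonnegative integer with $\gamma+jr\in\mathbb N^m$. Hence $v(h)$ is the least of these values, and $\operatorname{in}(h)$ has the form
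$$s\,x^\alpha y_0^{\,j}\qquad(0\ne s\in S,\ \alpha\in\mathbb N^m,\ j\ge0).\tag{3.2}$$
The case $F=f$ shows that every nonzero homogeneous element of $A_0$ has the form (3.2), and so equals $\operatorname{in}(sx^\alpha y^j)$. Thus $A_0$ is the associated graded ring of $A$ for $v$.

**Lemma 3** (compare [DHM]). *Let $\phi$ be a nontrivial exponential map on $A$. There is a nontrivial exponential map $\psi$ on $A_0$ that fixes $\operatorname{in}(h)$ for all $0\neq h\in A^\phi$, and that preserves weights when $U$ is given a suitable weight $w\in\mathbb Q^m$.*

*Proof.* For each generator $\xi\in\{x_1,\dots,x_m,y,z,t\}$, write $\phi(\xi)=\sum_n\xi_nU^n$. Let $w$ be the largest of the finitely many vectors
$$\frac{v(\xi)-v(\xi_n)}{n}\qquad(n\ge1,\ \xi_n\ne0).$$
Extend $v$ to $A[U,V]$ by giving $U$ and $V$ weight $w$. Then $v(\phi(h))\ge v(h)$ holds for the generators, hence for each term of (3.1), hence for all $h\in A$.

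So $\phi$ induces a homomorphism $\psi:A_0\to A_0[U]$ of associated graded rings, and $\psi$ fixes the initial terms of invariants. None of the maps $\phi_V$, $U\mapsto0$ and $U\mapsto U+V$ decreases $v$. The two identities defining an exponential map therefore pass to $\psi$. Finally, if $(\xi,n)$ attains the maximum $w$, then $\psi(\operatorname{in}\xi)$ contains the term $\operatorname{in}(\xi_n)U^n$. So $\psi$ is nontrivial. ∎

## 4. The key step

**Proposition 4.** *Suppose that a nontrivial exponential map on $A$ fixes an element outside $B$. Then there are $p,q$ with $S=k[p,q]$ and $f=a(p)q+b(p)$, for some polynomials $a,b$ over $k$.*

*Proof.* Viewed in $L$, the given invariant involves a negative power of some $x_i$. Renumber so that $i=1$. Its initial term (3.2) then has $j>0$. Take $\psi$ from Lemma 3, with degree function $\delta$, and put
$$N=A_0^\psi,\qquad R=N\cap S,\qquad K=\operatorname{Frac}R.$$
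Since $y_0$ divides a nonzero invariant, $y_0\in N$.

*Choice of a local slice.* Because $\psi$ preserves weights, $\delta(h)$ is the maximum of $\delta$ on the homogeneous components of $h$. So $N$ is graded, and there is a homogeneous local slice. Factor it as in (3.2). A noninvariant factor of a local slice is again a local slice. Hence there is a local slice $\sigma$ with
$$\sigma\in S\qquad\text{or}\qquad\sigma\in\{x_1,\dots,x_m\}.$$

Let $\mathcal M$ be the set of monomials in $y_0$ and those $x_i$ that are invariant. By (3.2), each nonzero homogeneous invariant is an element of $R$ times an element of $\mathcal M$. Apply Lemma 1 to a nonzero homogeneous $h\in A_0$, and take a nonzero homogeneous component of the resulting equation. This gives
$$\rho\,\mu\,h=\sum_{n\in I}\rho_n\,\mu_n\,\sigma^n,\qquad \rho,\rho_n\in R\setminus\{0\},\quad\mu,\mu_n\in\mathcal M,\tag{4.1}$$
where $I\subset\mathbb N$ is finite and nonempty, and all terms have the same weight.

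*Every $x_i\neq\sigma$ is invariant.* Otherwise, the $i$-th coordinate of the weight is divisible by $r_i$ for $\sigma$ and for every element of $\mathcal M$. Taking $h=x_i$ in (4.1) gives $1\equiv0\pmod{r_i}$, contrary to $r_i\ge2$.

Now take any $0\neq h\in S$ in (4.1). Let $j$ and $j_n$ be the exponents of $y_0$ in $\mu$ and $\mu_n$. The substitution $x_1=\dots=x_m=1$ is an $S$-algebra homomorphism $L\to S$ sending $y_0$ to $f$.

*Case 1: $\sigma\in S$.* All the $x_i$ are invariant, so $f=x^ry_0\in R$. The substitution turns (4.1) into
$$\rho f^jh=\sum\rho_nf^{j_n}\sigma^n.$$
Thus $S\subset K[\sigma]$. Put $\tau=\sigma$.

*Case 2: $\sigma=x_i$.* Then $f=x^ry_0\notin N$. The $i$-th coordinates of the weights in (4.1) give $-jr_i=n-j_nr_i$, so $j_n\ge j$. The substitution gives
$$\rho h=\sum\rho_nf^{\,j_n-j}.$$
Thus $S\subset K[f]$. Put $\tau=f$.

In both cases $\tau\in S\setminus N$, so $\tau$ is transcendental over $K$. Moreover, $S\subset K[\tau]$ and $\deg_\tau f\le1$. Lemma 2 gives $S=k[p,q]$ with $\deg_qf=\deg_\tau f\le1$. ∎

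**Remark.** Sections 3 and 4 use only that $F(0,\dots,0,z,t)=f\ne0$. So Proposition 4 holds for every such $F$ over every field. For $m>1$, the version used in [GG] assumes that $k$ is infinite.

## 5. Proof of the theorem

A change of coordinates in $S$ affects neither the form of $F$ nor any of the conditions.

### Step 1: (5) implies (1)

We may assume $f=z$. Put $D=k[x,t,G]$, and regard $g$ and $F$ as polynomials in $z$ over $k[x,t]$. Define elements of $D$ by
$$z_0=0,\qquad z_{n+1}=-G-u\,g(z_n).$$
Since $z=x^rY-G-ug(z)$, induction gives $z\equiv z_n$ modulo $(x^r,u^n)P$. For $n=\max r_i$ we obtain $z=z_n+x^rW$ with $W\in P$. Hence $z\in D[W]$, and
$$x^rY=G+F(z_n+x^rW)\in d+x^rD[W],\qquad\text{where } d=G+F(z_n)\in D.$$
In particular, $d\in D\cap x^rP$.

Because $G\equiv-z\pmod{x_i}$, we have $D\cap x_iP=x_iD$ for each $i$. Cancelling one variable at a time gives $d\in x^rD$, so $Y\in D[W]$. Thus $P=k[x,G,t,W]$. These $m+3$ generators are necessarily algebraically independent, which proves (1).

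### Step 2: the formal implications

Condition (1) implies (2) and (3), and each of these implies (4). Also, (3) implies (b) and (d), (4) implies (a), and (5) implies (c).

Under (4), translations of the variables show that $\operatorname{ML}(A)=k$ and $\operatorname{DK}(A)=A$. Since $y\notin B$, both (M) and (D) hold.

So (5) implies every condition, and each of (1)–(4) implies (a) and (D). **From now on, assume one of (a)–(d) and one of (D), (M).** It remains to prove (5).

### Step 3: each of (a)–(d) makes $f$ irreducible

We have
$$A/(x_1,\dots,x_m)A=(S/(f))[Y],\qquad A/x_1A=(S/(f))[x_2,\dots,x_m,Y].\tag{5.1}$$
Under (b), the first ring is $k^{[2]}$. So $S/(f)$ is a domain under (b) or (c).

Under (a) or (d), the ring $A$ is a UFD and $x_1$ is not a unit, so $f\notin k$. Any factor of $x_1$ in $A$ is a unit of $L$, hence of the form $cx^\gamma$ with $c\in k^*$. It equals its own initial term, so (3.2) gives $cx^\gamma=sf^jx^{\alpha-jr}$. This forces $j=0$ and $\gamma\in\mathbb N^m$. Hence $x_1$ is irreducible in $A$, and therefore prime. By (5.1), $S/(f)$ is again a domain.

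From (5.1) we also get
$$(S/(f))^*=k^*\qquad\text{under (b), (c) or (d).}\tag{5.2}$$

### Step 4: Proposition 4 applies

Under (D) this holds by definition. Assume (M), and choose $\phi$ with $x_1\notin A^\phi$.

Suppose that $A^\phi\subset B$. By Lemma 1, $A^\phi$ has transcendence degree $m+1$ over $k$, whereas the domain $B/(x_1,f)$ has transcendence degree $m$. So some nonzero invariant lies in $(x_1,f)B$. This ideal is contained in $x_1A$, since $f=x^ry-ug$. Thus $x_1$ divides a nonzero invariant and is itself invariant, a contradiction.

By Proposition 4, we may now assume
$$f=a(z)t+b(z).$$
Since $f$ is irreducible, either $a=0$ and $b$ is irreducible, or $a\ne0$ and
$$ea+e'b=1\qquad\text{for some }e,e'\in k[z].\tag{5.3}$$

### Step 5: $f$ is a coordinate

It suffices to show that $\deg b=1$ when $a=0$, and that $a$ is constant when $a\ne0$.

*Assume (b), (c) or (d).* If $a=0$, then $k[z]/(b)$ is a subfield of $S/(f)$. By (5.2) it equals $k$, so $\deg b=1$. If $a\ne0$, then (5.3) gives $a(e-e't)\equiv1\pmod f$. By (5.2), $f$ divides $a-c$ for some $c\in k^*$. Since $f$ involves $t$, we get $a=c$.

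*Assume (a).* This hypothesis survives extension of scalars, which does not change the degrees of $a$ and $b$. So we may take $k=\bar k$, and $f$ is still irreducible by Step 3. If $a=0$, then $b$ is linear. Suppose, for a contradiction, that $a\ne0$ has a root $\lambda$.

The isomorphism in (a) and its inverse are given by finitely many polynomials satisfying finitely many polynomial identities. They are therefore defined over a finitely generated $\mathbb Z$-subalgebra $\Lambda\subset k$. Enlarge $\Lambda$ to contain $\lambda$ and the coefficients of $a,b,e,e',g$, and reduce modulo a maximal ideal. By the Nullstellensatz over $\mathbb Z$, the residue field $\mathbb F$ is finite, say with $n$ elements. (See [Se] for this standard device.) The reduced isomorphism shows that $G=0$ has exactly $n^{m+2}$ solutions in $\mathbb F^{m+3}$.

We now count these solutions directly. By (5.3), $a$ and $b$ have no common zero in $\mathbb F$. So the number of solutions of $f=0$ in $\mathbb F^2$ is
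$$\nu=\#\{\zeta\in\mathbb F:a(\zeta)\ne0\},$$
and $\nu<n$ because $a$ vanishes at the image of $\lambda$. Fix $x\in\mathbb F^m$.

- If $u(x)\ne0$, then $z$ and $t$ are free and determine $y$. This gives $n^2$ solutions.
- If $u(x)=0$, the equation reads $f(z,t)=0$ and $y$ is free. This gives $n\nu<n^2$ solutions.

The second case occurs at $x=0$, so the total is less than $n^{m+2}$, a contradiction. Hence $a$ is constant. This proves (5), and the theorem. ∎
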